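# A short proof of solvability for parabolic Venttsel problems with discontinuous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apushkinskaya, Nazarov, Palagachev and Softova proved strong solvability of linear and quasilinear parabolic Venttsel problems with $VMO_x$ leading coefficients and borderline lower-order terms. We give a short proof of both theorems that quotes no result about Venttsel problems. The main estimate follows from the observation that small oscillation of a solution at scale $r$ forces small oscillation at scale $2r$. The argument also removes the sign and differentiability assumptions on the boundary nonlinearity.

## 1. Known results and what is new

Parabolic Venttsel problems with continuous leading coefficients were solved by Apushkinskaya and Nazarov [2]. The elliptic problem with $VMO$ coefficients was solved in [4]. The parabolic $VMO_x$ theory is due to Apushkinskaya, Nazarov, Palagachev and Softova [1]. It consists of a linear theorem, a gradient estimate and, as the final result, a quasilinear existence theorem. I know of no proof of these results other than the one in [1].

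That proof quotes two substantial theorems on Venttsel problems: an Aleksandrov-type maximum principle [2] and a Hölder estimate [3]. It obtains the gradient estimate by the Amann–Crandall homotopy [5], solving an auxiliary nonlinear problem by the Leray–Schauder theorem at each step. A further Leray–Schauder argument, in another auxiliary space, gives existence.

The proof below differs in three ways.

1. **The a priori estimate is proved directly**, by two short lemmas that feed each other (Section 5). It needs no homotopy, no auxiliary nonlinear problems, and neither of the two Venttsel theorems. This is the main new point, and it is why the sign condition can be dropped.
2. **Existence takes one application of Schaefer's theorem**, in the solution space itself. The lower-order terms are never linearized.
3. **The linear theorem follows from a Neumann series** around the triangular principal part. This gives existence, uniqueness and the estimate together.

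Several devices are borrowed. Solving the boundary equation first and then a Dirichlet problem comes from [1, 2]. Freezing coefficients and absorbing a quadratic gradient term is classical when a modulus of continuity is already known; see [12] for a recent use of frozen coefficients after a Hölder estimate. Here the modulus is not known in advance. In the linear part we use Hedberg's maximal function trick [9] and a weighted norm of Bielecki type.

## 2. Statements

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^{1,1}$ domain with outer normal $\mathbf n$. Put $Q=\Omega\times(0,T)$ and $\Gamma=\partial\Omega\times(0,T)$. Write $D$ for the spatial gradient and $d=D-\mathbf n\,\partial_{\mathbf n}$ for the tangential gradient.

We regard a pair of functions, one on $Q$ and one on $\Gamma$, as a single function on $Q\cup\Gamma$. The measure $|E|$ of a set $E\subset Q\cup\Gamma$ is volume on $Q$ plus surface measure on $\Gamma$. We set
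$$\nabla=D\ \text{ on }Q,\qquad \nabla=d\ \text{ on }\Gamma,\qquad Y=L^p(Q)\times L^q(\Gamma).$$
Let $V$ be the space of functions $u\in W^{2,1}_p(Q)$ with trace in $W^{2,1}_q(\Gamma)$ such that $u$ and its trace vanish at $t=0$. Both $V$ and $Y$ carry the sum norm.

A symmetric matrix function $A=(a^{ij},\alpha^{ij})$ on $Q\cup\Gamma$ is *admissible* if the following hold.

* $|A|\le\nu^{-1}$ and $A\xi\cdot\xi\ge\nu|\xi|^2$. On $\Gamma$ the second inequality is required only for $\xi\perp\mathbf n$. (Boundedness of the whole matrix $\alpha^{ij}$ is understood in [1] as well.)
* $A\in VMO_x$. This means that the average of $|A(y,s)-A(y',s)|$ over $y,y'\in B_\rho(x)\cap\Omega$ and $s\in(t-\rho^2,t)\cap(0,T)$ tends to $0$ with $\rho$, uniformly in $(x,t)$. The same is required with $\partial\Omega$ in place of $\Omega$.

For such $A$, define $P:V\to Y$ by
$$Pu=\partial_tu-A^{ij}\nabla_i\nabla_ju .$$

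### The linear problem

The lower-order terms are
$$Ku=\big(b\cdot Du+cu,\ \ \beta\cdot du+\gamma u+\beta_0\,\partial_{\mathbf n}u\big).$$
Each of the five is a product $gv$ that must be estimated in $L^\ell$. We attach two numbers $\theta,\kappa$ to each product.

| $g$ | $v$ | set | $\ell$ | $\theta$ | $\kappa$ |
|---|---|---|---|---|---|
| $b$ | $Du$ | $Q$ | $p$ | $\frac1p-\frac1{n+2}$ | $1-\frac1p$ |
| $c$ | $u$ | $Q$ | $p$ | $\frac1p-\frac2{n+2}$ | $1-\frac1p$ |
| $\beta$ | $du$ | $\Gamma$ | $q$ | $\frac1q-\frac1{n+1}$ | $1-\frac1q$ |
| $\gamma$ | $u$ | $\Gamma$ | $q$ | $\frac1q-\frac2{n+1}$ | $1-\frac1q$ |
| $\beta_0$ | $\partial_{\mathbf n}u$ | $\Gamma$ | $q$ | $\frac{n+2-p}{(n+1)p}$ | $1-\frac1p$ |

The hypothesis on each coefficient is
$$
\begin{cases}
g\in L^{\ell_1},\quad 1/\ell_1=1/\ell-\max(\theta,0), & \text{if }\theta\ne0,\\
|g|\log^\kappa(1+|g|)\in L^\ell, & \text{if }\theta=0.
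\end{cases}\tag{1}
$$
These are exactly conditions (L3), (L4) and (B3)–(B5) of [1]. The *modulus* of $g$ means the modulus of absolute continuity of the integral in (1).

**Theorem A** ([1, Theorems 3.1 and 3.2]). *Let $q>1$ and*
$$1<p\le q\,\frac{n+2}{n+1}<\frac{(n+2)p}{(n+2-p)_+}.$$
*Let $A$ be admissible and assume (1). Then $P+K:V\to Y$ is an isomorphism. The norm of its inverse is bounded in terms of $n,p,q,\nu,\Omega,T$, the $VMO_x$ modulus of $A$, and the moduli of the five coefficients.*

### The quasilinear problem

Now let $p=n+2$ and $q=n+1$. Let $A(x,t,k)$ and $H(x,t,k,\xi)=(a,\alpha)$ be Carathéodory functions, where $k\in\mathbb R$ and $\xi\in\mathbb R^n$. We assume the following.

**(H1)** For each $M$, the matrices $A(\cdot,k)$ with $|k|\le M$ are admissible, with a common $\nu$ and a common $VMO_x$ modulus. For $|k|,|k'|\le M$,
$$|A(\cdot,k)-A(\cdot,k')|\le\tau_M(|k-k'|),$$
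where $\tau_M$ is nondecreasing and $\tau_M(0+)=0$.

**(H2)** With $\xi^*=\xi-(\xi\cdot\mathbf n)\mathbf n$, a constant $\mu$, and a nondecreasing function $\eta$,
$$
\begin{aligned}
|a|&\le\eta(|k|)\big(\mu|\xi|^2+b|\xi|+\Phi\big),\\
|\alpha|&\le\eta(|k|)\big(\mu|\xi^*|^2+\beta|\xi^*|+\beta_0|\xi\cdot\mathbf n|+\Theta\big).
\end{aligned}
$$
Here $b,\beta,\beta_0$ are nonnegative scalar functions satisfying (1), in which now $\theta=0$. The pair $\Psi=(\Phi,\Theta)$ is nonnegative and belongs to $Y$.

For $\sigma\in[0,1]$ consider the problem
$$\partial_tu-A^{ij}(\cdot,u)\nabla_i\nabla_ju+\sigma H(\cdot,u,Du)=0\quad\text{a.e. on }Q\cup\Gamma,\qquad u\in V.\tag{2}$$

**Theorem B.** *Assume (H1) and (H2).*

*(i) Every solution of (2) with $|u|\le M$ satisfies*
$$\|u\|_V+\|Du\|_{L^{2(n+2)}(Q)}+\|du\|_{L^{2(n+1)}(\Gamma)}\le C.$$
*The constant depends only on $n,\nu,\Omega,T,M,\eta(M),\mu,\tau_M,\|\Psi\|_Y$, the $VMO_x$ modulus in (H1), and the moduli of $b,\beta,\beta_0$.*

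*(ii) If all solutions of (2), for all $\sigma\in[0,1]$, satisfy a common bound $|u|\le M$, then (2) has a solution for $\sigma=1$.*

In [1] the bound on $\alpha$ is assumed for tangential $\xi$. In addition, $\alpha$ is assumed to be weakly differentiable in $\xi$, with
$$0\le\alpha_\xi\cdot\mathbf n\le\eta(|k|)\beta_0 .$$
Integrating from $\xi^*$ to $\xi$ gives (H2). So Theorem B contains the gradient estimate and the existence theorem of [1, Section 4], without the sign condition or the differentiability. As in [1], the supremum bound in (ii) is a hypothesis. The separate sufficient conditions for it given there are not treated here.

## 3. Tools

Besides the maximal theorem and Schaefer's fixed point theorem, we quote four standard results. None of them involves a Venttsel condition. Hölder norms and balls refer to the parabolic distance $\max(|x-x'|,|t-t'|^{1/2})$.

**(F1) The Dirichlet problem** (Dong–Kim [7, Theorem 6]). Let $G\subset\mathbb R^m$ be a bounded $C^{1,1}$ domain and let $1<\ell<\infty$. Let $\mathcal L=\partial_t-a^{ij}D_iD_j+b^iD_i$ have bounded coefficients, with $a^{ij}$ uniformly elliptic and in $VMO_x$. For all large $\lambda$ and all $f\in L^\ell(G\times(0,T))$, the equation $(\mathcal L+\lambda)v=f$ has a unique solution in $W^{2,1}_\ell$ vanishing on the parabolic boundary. It satisfies
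$$\|v\|_{W^{2,1}_\ell}+\sqrt\lambda\,\big\||v|+|Dv|\big\|_\ell\le C\|f\|_\ell .$$
The constant $C$ and the threshold for $\lambda$ depend only on $m,\ell,G$, the coefficient bounds, the ellipticity constant and the $VMO_x$ modulus. Multiplication by $e^{\lambda t}$ gives unique solvability and the $W^{2,1}_\ell$ bound for $\lambda=0$ too, with $C$ depending also on $T$.

**(F2) Sobolev and Trudinger embeddings, including traces** [6, §10]. If $\|u\|_V\le1$, then in each row of the table
$$\|v\|_{1/\theta}\le C\ \ (\theta>0),\qquad \|v\|_\infty\le C\ \ (\theta<0),\qquad \int\exp\big((|v|/C)^{1/\kappa}\big)\le C\ \ (\theta=0).$$
Also, $W^{2,1}_{n+2}(Q)$ embeds in a Hölder space on $\overline Q$.

**(F3) The Gagliardo–Nirenberg inequality.** For bounded $w\in V$,
$$\big\||\nabla w|^2\big\|_Y\le C\|w\|_\infty\|w\|_V .$$
This is the usual inequality $\|\nabla w\|_{2\ell}^{2\ell}\le C\|w\|_\infty^\ell\|w\|_{W^2_\ell}^\ell$ on $\Omega$ and on $\partial\Omega$, integrated in time.

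**(F4) The Krylov–Safonov estimate** ([10]; see [11] for quadratic growth and the boundary version). Let $G\subset\mathbb R^m$ be open, with $|B_\rho(y)\setminus G|\ge c_0\rho^m$ for $y\in\partial G$ and $\rho\le1$. The case $G=\mathbb R^m$ is allowed. Put $Z_\rho=(G\cap B_\rho)\times(-\rho^2,0)$. Suppose $v\in W^{2,1}_{m+2}(Z_1)\cap C(\overline{Z_1})$ satisfies
$$|\partial_tv-a^{ij}D_iD_jv|\le N|Dv|^2+f,$$
where the $a^{ij}$ are measurable and $\nu I\le(a^{ij})\le\nu^{-1}I$. Suppose that $\sup|v|$, $\|f\|_{m+2}$, and the $C^{\epsilon_0}$ norm of $v$ on $(\partial G\cap B_1)\times(-1,0)$ are at most $N$. Then $\|v\|_{C^\epsilon(Z_{1/2})}\le C$, where $\epsilon>0$ and $C$ depend only on $m,\nu,N,c_0,\epsilon_0$.

One consequence of (F2) handles all the singular coefficients.

**Lemma 1.** *There is a nondecreasing function $\omega$ with $\omega(0+)=0$, determined by the moduli of the coefficients and the constants in (F2), such that in each row of the table*
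$$\|1_E\,gv\|_\ell\le\omega(|E|)\,\|u\|_V$$
*for all $u\in V$ and all measurable $E$.*

*Proof.* For $\theta\ne0$ this is Hölder's inequality. For $\theta=0$, scale $u$ so that $\|u\|_V$ is a fixed small constant. Then $\int\exp(|v|^{1/\kappa})\le C$ by (F2).

At each point, either $|v|^{1/\kappa}\le4\ell\log(1+|g|)$ or $|g|\le\exp(|v|^{1/\kappa}/(4\ell))$. Hence
$$|gv|\le C|g|\log^\kappa(1+|g|)+C\exp\big(|v|^{1/\kappa}/(2\ell)\big).$$
The first term on the right is a fixed function in $L^\ell$. The second is bounded in $L^{2\ell}$, so its $L^\ell(E)$ norm is at most $C|E|^{1/(2\ell)}$. ∎

## 4. Proof of Theorem A

**Lemma 2.** *Theorem A holds when $K=0$.*

*Proof.* Write $P=(\mathcal L,\mathcal B)$. The system is triangular, because $\mathcal B$ acts only on the trace. All solutions below have zero initial values.

*Step 1: the boundary equation.* Take smooth functions $\chi_l(x)$ subordinate to finitely many coordinate balls of $\partial\Omega$, with $\sum\chi_l^2=1$ on $\partial\Omega$. In each chart the $d_i$ are Lipschitz vector fields, so $\mathcal B$ is an operator of the type in (F1). Let $S_l$ be the Dirichlet solution operator for $\mathcal B+\lambda$ in the $l$-th ball. The commutator $C_l=[\mathcal B,\chi_l]$ is a first-order spatial operator with bounded coefficients. For $g\in L^q(\Gamma)$,
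$$(\mathcal B+\lambda)\sum_l\chi_lS_l(\chi_lg)=g+\sum_lC_lS_l(\chi_lg).$$
By (F1), the last sum has norm at most $C\lambda^{-1/2}\|g\|_q$. So $\mathcal B+\lambda$ has a bounded right inverse for large $\lambda$.

If $(\mathcal B+\lambda)h=0$, then $\chi_lh=S_lC_lh$. This gives $\||h|+|dh|\|_q\le C\lambda^{-1/2}\||h|+|dh|\|_q$, so $h=0$ for large $\lambda$. Conjugating by $e^{\lambda t}$ shows that $\mathcal B$ has a bounded inverse from $L^q(\Gamma)$ to $W^{2,1}_q(\Gamma)$.

*Step 2: extension.* We construct a bounded linear extension $\Pi:W^{2,1}_q(\Gamma)\to W^{2,1}_p(Q)$ on functions with zero initial values, preserving those values. We may assume $p=q\frac{n+2}{n+1}$. By a partition of unity, flattening and a cutoff, it suffices to extend a function $h(x',t)$, $x'\in\mathbb R^{n-1}$, to the strip $0<s=x_n<1$.

Set $h=0$ for $t<0$. For $\psi\in C_c^\infty(\mathbb R^{n-1}\times(0,1))$ put
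$$J_\psi F(x',s,t)=\iint\psi(y,\tau)F(x'-sy,\,t-s^2\tau)\,dy\,d\tau .$$
Take $\Pi h=J_\phi h$ with $\iint\phi=1$. This function has trace $h$ and vanishes for $t\le0$.

The operator $J_\psi$ is convolution with $s^{-n-1}\psi(\cdot/s,\cdot/s^2)$. Therefore $sD_iJ_\psi F$, for $1\le i\le n$, is again of the form $J_{\psi'}F$. Moreover, $J_\psi$ commutes with $\partial_t$ and $D_{x'}$, and
$$\partial_sJ_\psi F=-\sum_{j<n}J_{y_j\psi}D_jF-2s\,J_{\tau\psi}\partial_tF .$$
These rules express $\partial_t\Pi h$ and each second derivative of $\Pi h$ as a finite sum of terms $J_\psi F$, where $F$ is $\partial_th$ or a second derivative of $h$. The lower derivatives are sums of terms $J_\psi h$, $J_\psi D_jh$ and $sJ_\psi\partial_th$. It remains to show that $J_\psi$ maps $L^q$ to $L^p$.

Let $\|F\|_q=1$, and let $\mathcal MF$ be the parabolic maximal function of $F$. Then $|J_\psi F|\le C\min\{\mathcal MF,\,s^{-(n+1)/q}\}$, the second bound being Hölder's inequality. Hence
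$$\int_0^\infty|J_\psi F|^p\,ds\le C\int_0^\infty\min\{(\mathcal MF)^p,\,s^{-n-2}\}\,ds=C'(\mathcal MF)^q .$$
Integrate in $(x',t)$ and apply the maximal theorem.

*Step 3: the interior equation.* Given $(f,g)\in Y$, put $h=\mathcal B^{-1}g$. Then $Pu=(f,g)$ holds exactly when $v=u-\Pi h$ solves $\mathcal Lv=f-\mathcal L\Pi h$ and vanishes on the parabolic boundary. By (F1) there is exactly one such $v$, and it satisfies the required bound. ∎

*Proof of Theorem A.* Let $S=P^{-1}$. If $y\in Y$ vanishes for $t<t_0$, then so does $Sy$, by uniqueness on $(0,t_0)$.

Divide $(0,T)$ into consecutive equal intervals $I_1,\dots,I_N$, and write $y_j=1_{I_j}y$. By Lemma 1 we can fix $N$ so that $\|1_{I_j}KS\|_{Y\to Y}\le\frac14$ for every $j$. Then
$$\|(KSy)_j\|_Y=\|1_{I_j}KS(y_1+\dots+y_j)\|_Y\le\tfrac14\sum_{i\le j}\|y_i\|_Y .$$
Multiply by $2^{-j}$ and sum over $j$. In the equivalent norm $\sum_j2^{-j}\|y_j\|_Y$, the operator $KS$ thus has norm at most $\frac12$. Hence $P+K=(I+KS)P$ is invertible, with the stated bound. ∎

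## 5. The a priori estimate: proof of Theorem B(i)

From now on $p=n+2$ and $q=n+1$. Let $u$ solve (2) with $|u|\le M$. All constants depend only on the quantities listed in Theorem B(i).

Let $P_k$ and $P_u$ be the operators $P$ with matrices $A(\cdot,k)$ and $A(\cdot,u)$. Put
$$\Lambda w=\big(b|Dw|,\ \ \beta|dw|+\beta_0|\partial_{\mathbf n}w|\big).$$
We use the equation only through the inequality
$$|P_uu|\le C\big(|\nabla u|^2+\Lambda u+\Psi\big)\quad\text{on }Q\cup\Gamma.\tag{3}$$

Let $U_r(z)$ be the parabolic ball in $\overline Q$ with centre $z\in\overline Q$ and radius $r$. Define
$$\operatorname{osc}(r)=\sup_{\operatorname{dist}(z,z')\le r}|u(z)-u(z')|,\qquad [y]_r=r\,\sup_z\|1_{U_r(z)}\,y\|_Y .$$
We have $|U_r\cap Q|\le Cr^{n+2}$ and $|U_r\cap\Gamma|\le Cr^{n+1}$, so $\|1_{U_r}\|_Y\le Cr$. Together with covering by balls of radius $r$, this gives, for $r\le1\le L$,
$$[r^{-2}]_r\le C,\qquad [y]_{Lr}\le N(L)\,[y]_r,\qquad [y]_r\le r\|y\|_Y\le C(r)\,[y]_r .\tag{4}$$
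Here $N(L)$ does not depend on $r$. By Lemma 1, there is a nondecreasing function $\omega_1$ with $\omega_1(0+)=0$ such that
$$\|1_{U_r(z)}\Lambda w\|_Y\le\omega_1(r)\|w\|_V\qquad(w\in V).\tag{5}$$

The first lemma says that small oscillation makes the lower-order terms small.

**Lemma 3.** *There are $\delta,r_1\in(0,1]$ and $C_1$ such that, if $r\le r_1$ and $\operatorname{osc}(4r)\le\delta$, then*
$$\big[|\partial_tu|+|\nabla^2u|\big]_r\le C_1,\qquad [\Lambda u]_r\le C_1\,\omega_1(r).$$

*Proof.* For each $z$ take a smooth cutoff $0\le\zeta\le1$ that is supported in $U_{2r}(z)$, equals $1$ on $U_r(z)$, and satisfies
$$|\nabla\zeta|^2+|\nabla^2\zeta|+|\partial_t\zeta|\le Cr^{-2}.$$
Let $k=0$ if $U_{2r}(z)$ meets $\{t=0\}$, and let $k=u(z)$ otherwise. In both cases $k$ is a value of $u$ on $U_{2r}(z)$, so $|u-k|\le\delta$ there. In both cases $w_z=\zeta(u-k)$ belongs to $V$. Put
$$W=r\sup_z\|w_z\|_V .$$
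This number is finite because $u\in V$.

On $U_r(z)$ the derivatives of $u$ and $w_z$ agree. Since $|w_z|\le\delta$, (F3) and (5) give
$$\big[|\partial_tu|+|\nabla^2u|\big]_r\le CW,\qquad \big[|\nabla u|^2\big]_r\le C\delta W,\qquad [\Lambda u]_r\le\omega_1(r)W.\tag{6}$$

Next,
$$P_kw_z=\zeta P_uu+\zeta(P_k-P_u)u+(u-k)P_k\zeta-2A^{ij}(\cdot,k)\nabla_i\zeta\,\nabla_ju .$$
By (3), (H1) and the inequality $2r^{-1}|\nabla u|\le|\nabla u|^2+r^{-2}$,
$$|P_kw_z|\le C\,1_{U_{2r}(z)}\big(\tau_M(\delta)|\nabla^2u|+|\nabla u|^2+\Lambda u+\Psi+r^{-2}\big).$$
By Lemma 2, $\|w_z\|_V\le C\|P_kw_z\|_Y$, uniformly in $|k|\le M$. Multiply by $r$ and take the supremum over $z$. Pass from radius $2r$ to radius $r$ by (4), and insert (6). This gives
$$W\le C\big(\tau_M(\delta)+\delta+\omega_1(r)\big)W+C,$$
with $C$ independent of $\delta$ and $r$. Choose $\delta$ and $r_1$ so that the coefficient of $W$ on the right is at most $\frac12$. Then $W\le2C$, and (6) finishes the proof. ∎

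The second lemma says that bounded lower-order terms make the oscillation small.

**Lemma 4.** *There are $R_0,\epsilon,C_2>0$ such that, if $R\le R_0$ and $[\Lambda u+\Psi]_R\le1$, then*
$$\operatorname{osc}(\rho)\le C_2(\rho/R)^\epsilon\qquad\text{for all }\rho>0 .$$

*Proof.* Regard $F=\Lambda u+\Psi$ as a given right-hand side. Extend $u$ and $F$ by zero, and $A$ by the identity, to $t<0$. Then (3) still holds.

Dilate by $x=R\tilde x$, $t=R^2\tilde t$. Inequality (3) keeps its form, with $R^2F$ in place of $F$. Since $p=n+2$ and $q=n+1$, the hypothesis says that this new right-hand side has $Y$-norm at most $1$ on every unit ball. If $R_0$ is small, the boundary of $\Omega/R$ has charts of unit size with uniformly bounded $C^{1,1}$ norms.

In such a chart, the boundary part of (3) is an inequality of the type in (F4), with $m=n-1$ and $G=\mathbb R^{n-1}$. (The first-order terms produced by the chart are at most $C(|\nabla u|^2+1)$.) So the dilated function has bounded Hölder norm on the lateral boundary.

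We can now apply (F4) to the interior part of (3), with $m=n$ and $G=\Omega/R$, around any point. It bounds a Hölder norm of the dilated function on the whole cylinder; for distant points we use $|u|\le M$. Undoing the dilation gives the claim. ∎

*Proof of Theorem B(i).* First choose $L\ge1$ with $C_2(8/L)^\epsilon\le\delta$. Then choose $r_0\le\min(r_1,R_0/L)$ with
$$N(L)\,C_1\,\omega_1(r_0)+Lr_0\|\Psi\|_Y\le1 .$$
For every $r\le r_0$, Lemma 3 with (4), followed by Lemma 4, gives
$$\operatorname{osc}(4r)\le\delta\quad\Longrightarrow\quad[\Lambda u+\Psi]_{Lr}\le1\quad\Longrightarrow\quad\operatorname{osc}(8r)\le\delta .\tag{7}$$

Since $u$ is uniformly continuous, the first inequality in (7) holds at $r=2^{-j}r_0$ for some $j$. Applying (7) $j$ times gives $\operatorname{osc}(4r_0)\le\delta$. The number $j$ depends on $u$, but $r_0$ and $\delta$ do not.

Lemma 3 at $r=r_0$, the last inequality in (4), and $|u|\le M$ now give $\|u\|_V\le C$. The gradient bounds follow from (F3). ∎

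## 6. Existence: proof of Theorem B(ii)

Let $u\in V$ be arbitrary, and let $M'=\sup|u|$. On a ball $U_\rho(z)$, the matrix $A(\cdot,u)$ differs from $A(\cdot,u(z))$ by at most $\tau_{M'}(\operatorname{osc}(\rho))$. By (H1), $A(\cdot,u)$ is therefore admissible, and $P_u$ is invertible by Lemma 2. Also $H(\cdot,u,Du)\in Y$, by (H2), (F3) and Lemma 1. So we may define
$$\mathcal T:V\to V,\qquad \mathcal Tu=-P_u^{-1}H(\cdot,u,Du).$$
The equation $u=\sigma\mathcal Tu$ is exactly (2).

We claim that if $u_j\rightharpoonup u$ weakly in $V$, then $\mathcal Tu_j\to\mathcal Tu$ strongly.

By (F2) and the Arzelà–Ascoli theorem, $u_j\to u$ uniformly. By (H1), $P_{u_j}\to P_u$ in operator norm. Hence $P_{u_j}^{-1}\to P_u^{-1}$ in operator norm.

By (F3) applied to $u_j-u$, we have $\nabla u_j\to\nabla u$ in $L^{2p}(Q)\times L^{2q}(\Gamma)$. The usual trace inequality
$$\|Dw\|_{L^p(\Gamma)}^p\le C\|Dw\|_{L^p(Q)}^{p-1}\|w\|_{W^{2,1}_p(Q)}$$
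then shows that $Du_j\to Du$ in $L^p(\Gamma)$ as well. Since $H$ is a Carathéodory function, $H(\cdot,u_j,Du_j)\to H(\cdot,u,Du)$ in measure. Moreover,
$$|H(\cdot,u_j,Du_j)|\le C\big(|\nabla u_j|^2+\Lambda u_j+\Psi\big).$$
The $Y$-norm of the right side over a set $E$ tends to $0$ with $|E|$, uniformly in $j$. For the first term this holds because it converges in $Y$, and for the second it is Lemma 1. Vitali's theorem gives $H(\cdot,u_j,Du_j)\to H(\cdot,u,Du)$ in $Y$, which proves the claim.

Since $V$ is reflexive, the claim shows that $\mathcal T$ is continuous and compact. By the hypothesis of (ii) and by part (i), the solutions of $u=\sigma\mathcal Tu$, $0\le\sigma\le1$, form a bounded set in $V$. Schaefer's theorem [8, Theorem 11.3] states that a continuous compact map of a Banach space with this property has a fixed point. This fixed point solves (2) with $\sigma=1$. ∎
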